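\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Origin and Statistics of the Two Reversal Modes of Magnetic Nanopillars in an Obliquely Oriented Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stochastic Landau-Lifshitz-Gilbert equation is analyzed for three-dimensional nanopillars whose applied field is reversed sinusoidally to just below a nondegenerate coercive point. In a limit of weak damping and slow reversal, the lifetime is proved to obey a universal law with three parameters. At low temperature, a fast and a slow mode coexist in a narrow range of fields if the cube of the damping constant times the reversal time is below a critical value. Above that value the fast mode is absent. The weights of the modes, their lifetime distributions, and the difference between their magnetizations are derived.
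\end{abstract}

\maketitle

\section{Introduction}

A magnetic nanoparticle is useful as a storage bit only if a given write field reverses it in a predictable time. When the field is applied within nanoseconds, the way it is switched on can matter as much as its final strength.

Thompson, Brown, and Rikvold simulated an iron nanopillar in a field at $75^\circ$ to its axis and found that identically prepared runs fall into a fast and a slow group with different transverse magnetizations.\cite{TBR} They left open the existence of a barrier and the distribution of the slow lifetimes. Later simulations showed that slow runs are captured by a metastable well, while fast runs linger near its saddle point,\cite{TBRN} and that coarser lattices give bimodal distributions for other reasons.\cite{TBKRN} The dependence of the mode weights on field angle and temperature remained open.\cite{TBRN} We know of no derivation of the two modes for an extended magnet, and of no criterion for their occurrence.

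Several related effects are understood. A single spin can be switched below its static coercive field by a rapidly rising pulse,\cite{HE,PORTER} and its final state can be effectively random.\cite{BERTOTTI} Activated exit from a well has been treated rigorously for one-dimensional magnets.\cite{BGJ,BGL} Near a fold, the barrier follows a $3/2$ power law,\cite{VICTORA} and a weakly damped system behaves as a particle in a cubic potential.\cite{DYKMAN} Slow passage through such a fold leads to Painlev\'e-type equations,\cite{HABERMAN,LIU} and the combined effect of a ramp and noise has been studied for overdamped systems.\cite{RITCHIE}

In this paper we derive the two modes from the Landau-Lifshitz-Gilbert (LLG) equation on a lattice of any fixed size, with the full dipolar interaction. The new results are a rigorous reduction of the many-spin problem, a sharp criterion for the fast mode, and the resulting lifetime law.

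The pillar consists of $N$ unit spins $m=(m_1,\dots,m_N)$ with energy
\[
E(m,h)=E_0(m)-h\,\hat e\cdot\textstyle\sum_i m_i .
\]
Here $\hat e$ is the final field direction, and $E_0$ is any smooth function, such as the exchange plus dipolar energy. In reduced units, the LLG equation with damping $\alpha$ and a thermal field\cite{BROWN} at temperature $T$ is
\begin{equation}
dm=(J-\alpha)\nabla E\,dt+\sqrt{2\alpha T}\,d\mathcal B .
\label{llg}
\end{equation}
The gradient is taken on the product of unit spheres, $\mathcal B$ is Brownian motion on that product, and $(J\xi)_i=m_i\times\xi_i$. As in the simulations,\cite{TBRN} $h(t)=H\cos(\pi t/t_0)$ for $-t_0\le t\le0$, and $h=H$ afterwards.

Our one assumption on the energy is that the metastable state disappears in the generic way, at a simple fold. Precisely, a smooth branch $m_*(h)$ of nondegenerate local minima exists for $-H_c\le h<H_c$ and tends to $m_c=m_*(H_c)$. The kernel of the Hessian $A$ at $(m_c,H_c)$ is spanned by one unit vector $v$, and
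\begin{equation}
a=\hat e\cdot\textstyle\sum_i v_i>0,\qquad b=-\frac12\partial_v^3E>0 .
\label{ab}
\end{equation}
The mode $v$ need not be uniform and may be localized in an end cap. The pillar starts at $m_*(-H)$, or in a thermalized state that tends to it in probability. The lifetime $\tau$ is the first time at which $m(t)$ is at a small fixed distance $r_0$ from $m_*(h(t))$.

\section{Results and Conclusions}

Precession gives the soft mode an inertia, analogous to the D\"oring mass of a domain wall.\cite{DORING} Since $Jv$ is orthogonal to $v$, we can define
\begin{equation}
\mu=\langle Jv,A^{+}Jv\rangle>0,
\end{equation}
where $A^+$ is the inverse of $A$ on its range. The natural units of time and amplitude are
\begin{equation}
t_*=\left(\frac{2\mu^2t_0^2}{\pi^2abH_c}\right)^{1/6},\qquad u_*=\frac{\mu}{b\,t_*^2}.
\end{equation}
They give a scaled damping, distance from the coercive field, and temperature,
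\begin{equation}
\Gamma=\frac{\alpha t_*}{\mu},\quad
D=\frac{ab\,t_*^4(H_c-H)}{\mu^2},\quad
\Theta=\frac{b^2t_*^6T}{\mu^3}.
\end{equation}
With $s=t/t_*$ and $x=\max(-s,0)$, consider
\begin{equation}
\ddot U+\Gamma\dot U=U^2-D-x^2+\sqrt{2\Gamma\Theta}\,\dot W ,
\label{univ}
\end{equation}
where $W$ is a standard Brownian motion. For $s>0$ and $D>0$, the potential has a minimum at $U=-\sqrt D$ and a saddle at $U=\sqrt D$. There is exactly one \emph{incoming solution}, for which $U-s$ and $\dot U/\sqrt x$ stay bounded as $s\to-\infty$. Let $\tau_\infty\le\infty$ be the time at which it explodes.

Our first result is that this equation determines the lifetime of the pillar.

\begin{theorem}
Let $t_0\to\infty$ with $\Gamma>0$, $D\ge0$, and $\Theta\ge0$ fixed. Then $\tau/t_*$ converges in law to $\tau_\infty$. Before the explosion, $[m(t_*s)-m_c]/u_*$ converges in law, locally uniformly in $s$, to $U(s)v$, where $U$ is the incoming solution.
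\end{theorem}

The proof is in Appendix~A. The shape of the pillar, its discretization, and the field angle enter only through $H_c$, $a$, $b$, and $\mu$.

The second result concerns the motion without noise. The minimum moves with nearly unit speed until the ramp stops, and the momentum gained in following it can carry $U$ over the remaining barrier.

\begin{theorem}
Let $\Theta=0$. There is a constant $\Gamma_c$, with $1<\Gamma_c<5/3$, such that the following holds.

(i) If $\Gamma<\Gamma_c$, there is a unique threshold $D_*(\Gamma)\in(0,1)$. The incoming solution explodes for $0\le D<D_*$, tends to the saddle for $D=D_*$, and tends to the minimum for $D>D_*$.

(ii) If $\Gamma>\Gamma_c$, it tends to the minimum for every $D>0$.
\end{theorem}

The proof is in Appendix~B. In the original variables, $\Gamma<\Gamma_c$ reads
\begin{equation}
\alpha^3t_0<\Gamma_c^3\,\pi\mu^2\sqrt{abH_c/2},
\label{crit}
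\end{equation}
and the threshold is a dynamic coercive field,
\[
H_*=H_c-\mu^2D_*(\Gamma)/(ab\,t_*^4).
\]
At fixed $\Gamma$, it lies below $H_c$ by an amount proportional to $t_0^{-4/3}$.

The third result shows how noise turns this threshold into two modes. Let $\Phi$ be the standard normal distribution function, and let
\[
\lambda=(\Gamma^2/4+2\sqrt{D_*})^{1/2}-\Gamma/2
\]
be the unstable rate of the saddle. We call a run fast if $\tau_\infty\le1/\Theta$ and slow otherwise.

\begin{theorem}
Let $\Gamma<\Gamma_c$. There are constants $\varsigma>0$ and $s_0$, depending only on $\Gamma$, with the following properties. Put $D=D_*-\varsigma\chi\sqrt\Theta$ for a fixed real $\chi$, and let $\Theta\to0$.

(i) The probability of a fast run tends to $\Phi(\chi)$, and for every real $s$,
\begin{equation}
\Pr\Big[\tau_\infty\le\frac{\ln(1/\Theta)}{2\lambda}+s_0+s\Big]\to\Phi\big(\chi-e^{-\lambda s}\big).
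\label{fast}
\end{equation}

(ii) There is a time $\beta$ with $\Theta\ln\beta\to\frac43D_*^{3/2}$ such that, for every $s>0$,
\begin{equation}
\Pr[\tau_\infty>\beta s]\to[1-\Phi(\chi)]\,e^{-s}.
\label{slow}
\end{equation}

(iii) The fraction of the lifetime spent in any given neighborhood of the saddle (fast runs), or of the minimum (slow runs), tends to one in probability.

If instead $D>0$ is fixed, there is a single mode in the following cases. For $\Gamma<\Gamma_c$ and $D<D_*$, $\tau_\infty$ tends to a finite constant. For $\Gamma<\Gamma_c$ and $D>D_*$, and for $\Gamma>\Gamma_c$, $\tau_\infty/\beta$ becomes a unit exponential variable, with $\Theta\ln\beta\to\frac43D^{3/2}$.
\end{theorem}

The proof is in Appendix~C, and $\varsigma$ is given in Eq.~(\ref{width}). By Theorem~1, these laws hold for the pillar when $t_0\to\infty$ is taken first and $\Theta\to0$ second. The fast fraction is then
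\begin{equation}
p_{\rm fast}=\Phi\left(\frac{a\,t_*\,(H-H_*)}{\varsigma\sqrt{\mu T}}\right),
\label{pfast}
\end{equation}
so the modes coexist in a field window of width proportional to $\sqrt T$.

In this regime the questions of Ref.~\onlinecite{TBR} have definite answers. A true minimum exists, with a barrier $\frac43a^{3/2}b^{-1/2}(H_c-H)^{3/2}$. The landscape is the same for both modes, which differ in the side on which they pass the stable manifold of the saddle. The slow lifetimes are exponential. The fast lifetimes have an exponential tail, and they approach the Gaussian form expected in that work only for $\chi\gg1$, where the slow mode is rare.

Part (iii) accounts for the separate regions occupied in the magnetization plane. To leading order, the magnetizations per spin at which the two modes dwell differ by
\begin{equation}
\vec M_{\rm fast}-\vec M_{\rm slow}=\frac2N\sqrt{\frac{a(H_c-H)}{b}}\ \sum_i v_i .
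\label{dM}
\end{equation}
By Eq.~(\ref{ab}), this vector always has a component along the field. The Zeeman energy therefore always separates the modes, which agrees with its success as a coordinate for projective dynamics.\cite{TBRN}

The fold assumption can be verified for any connected lattice whose uniform states have an easy axis, provided the exchange is strong enough. The uniform states form a nondegenerate minimum manifold of the exchange energy. The implicit function theorem therefore eliminates the nonuniform directions, leaving an energy on one sphere that tends in $C^4$ to the Stoner-Wohlfarth energy.\cite{SW} For a field angle $0<\theta_H<90^\circ$, that energy has a nondegenerate branch ending in a simple fold at the polar angle given by $\tan^3\theta_c=\tan\theta_H$. Both properties persist under small perturbations.

In this stiff limit, with the anisotropy field as the unit, $\mu=1/\sin^2\theta_c$ and $abH_c=\frac32\sin^2\theta_c\cos^2\theta_c$, so that
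\begin{equation}
\Gamma^3=\frac{2}{\sqrt3\,\pi}\,\frac{\sin^3\theta_c}{\cos\theta_c}\,\alpha^3t_0 .
\end{equation}
The vector (\ref{dM}) then has a transverse part, equal to $\cos\theta_c$ times its length. As a rough indication, $\theta_H=75^\circ$, $\alpha=0.1$, an anisotropy field of 10~kOe, and the simulated reversal time of 0.125~ns give $\Gamma\approx0.2$, well below $\Gamma_c$. The bounds on $\Gamma_c$ put the disappearance of the fast mode at a reversal time between about 14 and 70~ns.

The results have three limitations. They are asymptotic, and we have not verified the fold assumption or evaluated the constants for the particular $6\times6\times90$ pillar of Ref.~\onlinecite{TBR}. They do not cover two end caps that become unstable at exactly the same field, and for nearly equal end caps the limit may be approached slowly. Finally, $\tau$ marks the departure from the metastable state and excludes the subsequent motion of domain walls.

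In conclusion, two reversal modes from identical initial conditions follow from the LLG equation near any simple fold, for slow ramps and weak damping that satisfy Eq.~(\ref{crit}). The fast mode is an inertial overshoot, and the slow mode is activated escape from the well that the overshoot narrowly misses. Their weights depend on field, angle, and temperature through Eq.~(\ref{pfast}). Raising $\alpha^3t_0$ above the critical value removes the fast mode, which gives a design rule for pillars that must decay in a single way.

\appendix

\section{Proof of Theorem 1}

We write $\varepsilon=1/t_*$ and $\kappa=D+\Gamma$. The positive constants $c$ and $C$ may change from line to line.

\emph{The incoming solution.} For $x\ge1$, $Z=U-s$ obeys
\[
\ddot Z+\Gamma\dot Z+2xZ=Z^2-\kappa+\sqrt{2\Gamma\Theta}\,\dot W .
\]
Put $\|Z\|^2=\dot Z^2+2xZ^2$. The form $(\dot Z+\Gamma Z/2)^2+(2x+\Gamma^2/4)Z^2$ is comparable to $\|Z\|^2$, and along solutions of the homogeneous linear equation its derivative is at most $-\Gamma\|Z\|^2$. The linear propagator thus decays exponentially in this norm.

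By It\^o's formula, the supremum over a unit interval of the linear response to the noise has uniformly bounded moments of every order. The Borel-Cantelli lemma makes this response $O(x^{1/4})$ almost surely. On functions with $\|Z\|=O(x^{1/4})$, the term $Z^2$ has Lipschitz constant $O(x^{-3/4})$. Duhamel's formula from $-\infty$ is therefore a contraction for $x$ beyond some $x_0$.

Its fixed point is the incoming solution. It depends smoothly on $D$ and $\sqrt\Theta$, and also on $\Gamma$ when $\Theta=0$. For $\Theta=0$, the same estimate applied to the remainders shows that the formal series $-Z=\kappa/2x+\cdots$ is asymptotic and can be differentiated termwise.

Suppose another solution has norm at most $K\sqrt S$ at $s=-S$. Its difference $d$ from the incoming solution obeys the linear equation with source $(2Z+d)d$. This source is a small multiple of $\|d\|$ as long as $\|d\|\le cx$. For large $S$, a bootstrap gives
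\begin{equation}
\|d\|\le CK\sqrt S\,e^{-c(S-x)},\qquad x_0\le x\le S .
\label{forget}
\end{equation}
This proves uniqueness and loss of memory.

\emph{The soft mode.} Use normal coordinates $X$ centered at $m_c$. Equation (\ref{llg}) has It\^o drift $(\mathcal J-\alpha\mathcal G)\nabla E+O(\alpha T)$ and covariance $2\alpha T\mathcal G$. Here $\mathcal J=J+O(|X|)$ is antisymmetric and $\mathcal G=1+O(|X|)$. Let $\mathcal L$ be the generator.

The vector $\ell=-JA^+Jv/\mu$ satisfies
\begin{equation}
\langle\ell,v\rangle=1,\qquad \langle\ell,JAX\rangle=\langle v,JX\rangle/\mu .
\label{ell}
\end{equation}
Write $X=uv+Y$ with $u=\langle\ell,X\rangle$, and put $\delta=H_c-h$. Since $A$ is positive definite on the vectors $Y$, Taylor expansion gives
\begin{align}
&\nabla E=AY+O(|X|^2+\delta),\nonumber\\
&\langle v,\nabla E\rangle=a\delta-bu^2+O(|X||Y|+|X|^3+\delta|X|),\nonumber\\
&E(X,h)-E(0,h)\ge c|Y|^2-C(|X|^3+\delta|X|).
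\label{taylor}
\end{align}
The scaling gives $\alpha\asymp\varepsilon$ and $T=O(\varepsilon^6)$. For $x\ge1$, it also gives $\delta\asymp\varepsilon^4x^2$ and $dh/dt=O(\varepsilon^5x)$.

\emph{Following the branch.} We first control the pillar up to $s=-S$, with $S$ large. Let $\delta\le\delta_0$, with $\delta_0$ small, and put $\omega=\delta^{1/4}$. The minimum $X_*$ has $u=-\sqrt{a\delta/b}+O(\delta)$ and $Y=O(\delta)$. Differentiating $\nabla E(X_*,h)=0$ shows that the corresponding parts of $\partial_hX_*$ are $O(\omega^{-2})$ and $O(1)$.

Split $\xi=X-X_*=\xi_uv+\xi_\perp$ in the same way, and set $|\xi|_\omega^2=|\xi_\perp|^2+\omega^2\xi_u^2$. In the region $|\xi|_\omega\le c\,\omega^3$, the Hessian is $A+O(\omega^2)$, and its $vv$ entry is comparable to $\omega^2$. Hence the excess energy $E_+=E(X,h)-E(X_*,h)$ is comparable to $|\xi|_\omega^2$, and
\begin{align*}
\nabla E&=A\xi_\perp+O(\omega|\xi|_\omega),\\
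\xi_u\langle v,\nabla E\rangle&\ge c\,\omega^2\xi_u^2-C\omega|\xi|_\omega^2 .
\end{align*}

Damping does not act directly on $\xi_u$, so we add a cross term, as in hypocoercive estimates.\cite{VILLANI} Let $\Pi=\xi_u\langle v,J\xi\rangle$ and $h'=dh/dt$. The second factor of $\Pi$ is at most $|\xi_\perp|$ in size, and its drift is $-\langle v,\nabla E\rangle+O((\omega^2+\alpha)|\xi|_\omega+|h'|+\alpha T)$. The drift of $\xi_u$ is $O(|\nabla E|+|h'|/\omega^2+\alpha T)$. Therefore
\begin{align*}
(\partial_t+\mathcal L)E_+\le{}&-c\alpha|\xi_\perp|^2+C\alpha\omega^2|\xi|_\omega^2\\
&+C|h'||\xi|_\omega/\omega+C\alpha T,\\
(\partial_t+\mathcal L)\Pi\le{}&-c\,\omega^2\xi_u^2+C|\xi_\perp|^2+C(\omega+\alpha/\omega)|\xi|_\omega^2\\
&+C|h'||\xi|_\omega/\omega^2+C\alpha T .
\end{align*}
Note that $\alpha/\omega=O(S^{-1/2})$. Choose $\eta$ small, and then $\delta_0$ small and $S$ large. The function $V=E_++\eta\alpha\Pi$ is comparable to $|\xi|_\omega^2$, and Young's inequality gives
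\begin{equation}
(\partial_t+\mathcal L)V\le-c\alpha V+C\Big(\frac{h'^2}{\alpha\omega^2}+\alpha T\Big)\le-c\alpha V+C\varepsilon^7x .
\label{lyap}
\end{equation}
For $\delta\ge\delta_0$ the minimum is uniformly nondegenerate, so Eq.~(\ref{lyap}) holds in a fixed neighborhood of it with $V=E_+$. We treat these two stages in succession.

The logarithmic derivative of $\omega^{-6}$ is $O(\varepsilon/x)$, which is absorbed by $-c\alpha$. Since $\omega^6\asymp\varepsilon^6x^3$, the source term for $V/\omega^6$ integrates to at most $C\int_S^\infty x^{-2}dx$. The supermartingale inequality then bounds the probability of leaving the region before $s=-S$ by $C/S+o(1)$.

Equation (\ref{lyap}) also bounds the mean of $V$ at $s=-S$, on the remaining paths, by $C\varepsilon^6S$. Thus, with probability arbitrarily close to one,
\begin{equation}
|\xi|_\omega^2\le K\varepsilon^6S\quad\text{at }s=-S,
\label{entry}
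\end{equation}
with $K$ independent of $S$.

\emph{The end of the ramp.} Now fix $-S\le s\le S'$ and stop the process at $\tau$. Let $n$ be the larger of $\varepsilon^2$ and the running maximum of $|X|$ since $s=-S$.

If $M$ is the martingale part of the energy, then $\exp[(M-\alpha\int\langle\nabla E,\mathcal G\nabla E\rangle dt)/T]$ is a local martingale. So $M$ exceeds the dissipation by at most $O(T)$, in probability. The ramp adds $O(\varepsilon^4n)$ to $E(X,h)-E(0,h)$. With Eq.~(\ref{taylor}), this gives, with probability close to one,
\begin{equation}
|Y|^2\le Cn^3+C'\varepsilon^4n .
\label{Y}
\end{equation}
Only $C'$ depends on $S$, $S'$, and the excluded probability. In particular, $n$ is comparable to the larger of $\varepsilon^2$ and $\max|u|$.

Define
\[
U=u/u_*,\qquad Q=t_*\langle v,(J+\alpha)X\rangle/\mu u_* .
\]
Equations (\ref{ell}), (\ref{taylor}), (\ref{Y}), and the identity $(J+\alpha)(J-\alpha)=-(1+\alpha^2)$ give
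\begin{align}
dU&=(Q-\Gamma U+e_1)\,ds+dM_1,\nonumber\\
dQ&=(U^2-D-x^2+e_2)\,ds+dM_2 .
\label{inner}
\end{align}
With $\bar n=n/\varepsilon^2$, the errors are $e_1=O(\varepsilon\bar n^2)$ and $e_2=O(\varepsilon\bar n^{5/2})$. The constants in these bounds are independent of $C'$ once $\bar n$ is large.

While $\bar n$ is bounded, the errors vanish in the limit, and the quadratic variations of the martingales $M_1$ and $M_2$ grow at rates tending to $0$ and $2\Gamma\Theta$. By the martingale central limit theorem, every limit point solves Eq.~(\ref{univ}), with $\dot U=Q-\Gamma U$. By Eq.~(\ref{entry}), its initial data satisfy $\|Z\|=O(\sqrt{KS})$. Letting $S\to\infty$ in Eq.~(\ref{forget}) identifies it as the incoming solution. Equation (\ref{Y}) gives $Y/u_*\to0$.

\emph{Departure.} In the limit equation, $Q$ minus its martingale part has derivative $U^2+O(1)$, and $e^{\Gamma s}U$ has derivative $e^{\Gamma s}Q$. At an explosion, therefore, $Q$ and $U$ tend to $+\infty$, and l'H\^opital's rule gives $Q^2/U^3\to2/3$. So when $U$ first reaches a large level $K_1$, we have $Q>\frac23K_1^{3/2}$ with probability close to one, and the same holds for the pillar.

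From that time on, subtract the increments of $M_1$ and $M_2$, which are bounded in probability. Since $\varepsilon\bar n^{1/2}=O(r_0^{1/2})$, the errors in Eq.~(\ref{inner}) are small multiples of $U^{3/2}$ and $U^2$. In the region $Q\ge\frac12U^{3/2}$ we then have $\dot U\ge\frac14U^{3/2}$ and $\dot Q\ge\frac34U^2$. On its boundary $\dot U\le\frac34U^{3/2}$, so the region is invariant.

Hence the pillar departs, and the limit process explodes, within a further time $8K_1^{-1/2}$. Letting $K_1\to\infty$ completes the proof.

\section{Proof of Theorem 2}

Put $y=-U$, $P=\dot U$, and $r=-\dot P$, so that
\begin{equation}
r=\Gamma P+D+x^2-y^2 .
\label{r}
\end{equation}
For $s\le0$, put $z=y-x$ and $w=\dot z=1-P$. With $L=d^2/ds^2+\Gamma\,d/ds+2y$, we have on that half-line
\begin{gather}
\ddot z+\Gamma\dot z+2xz+z^2=\kappa,\nonumber\\
Lw=2z,\qquad Lr=2(1-P^2).
\label{hier}
\end{gather}
On the whole line, $L\,\partial_Dy=1$ and $L\,\partial_\Gamma y=P$. As $s\to-\infty$, we have $z\sim\kappa/2x$, $w\sim\kappa/2x^2$, and $r\sim\kappa/x^3$, and both parameter derivatives behave as $1/2x$.

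The operator $L$ is oscillatory and has no comparison principle. We use instead an energy function of Sonin-P\'olya type.\cite{SZEGO}

\begin{lemma}
Let $\ddot f+\Gamma\dot f+\Omega f=g$ on $(-\infty,s_1]$, with $f>0$ near $-\infty$. Suppose that, up to the first zero of $f$, a weight $\rho>0$ satisfies $\dot\rho\le2\Gamma\rho$, $\rho\Omega$ is strictly decreasing, and $\rho g$ is nondecreasing. If
\[
I=\rho\,(\dot f^2/2+\Omega f^2/2-gf)
\]
tends to $0$ at $-\infty$, then $f>0$ and $I<0$ throughout.
\end{lemma}

Indeed,
\[
\dot I=\Big(\frac{\dot\rho}2-\Gamma\rho\Big)\dot f^2+\frac{f^2}2\frac{d(\rho\Omega)}{ds}-f\frac{d(\rho g)}{ds},
\]
so $I$ decreases strictly while $f>0$. At a zero of $f$, however, $I\ge0$. This proves the lemma.

Apply it with $\rho=1$ to $w$ and then to $r$. For $s\le0$, up to and including the first zero of $P$, we obtain $z,w,r>0$ and
\begin{gather}
yr<2(1-P^2),\label{yr}\\
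\frac{r^2}2+yw^2-2zw=-\int_{-\infty}^s[\Gamma r^2+(2+P)w^2]\,ds .
\label{wid}
\end{gather}

\emph{Solutions that turn back are captured.} Let $D>0$, and define
\[
\mathcal H=P^2/2+y^3/3-(D+x^2)y .
\]
For $s\ge0$ this energy is nonincreasing, and the solution is captured by the minimum, tends to the saddle, or explodes. The saddle has energy $\frac23D^{3/2}$.

At a first zero $s_1$ of $P$, Eq.~(\ref{r}) gives $y^2\le D+x^2$. If $s_1\ge0$, the solution is at rest inside the well and is captured.

If $s_1=-x_1<0$, then Eq.~(\ref{wid}) with $w=1$ gives $y>2x_1$. Hence $3x_1^2<D$ and $\mathcal H\le-\frac43Dx_1$. While $\mathcal H<0$, we have $0<y<2\sqrt D$ and $\dot{\mathcal H}\le2xy$. The rest of the ramp thus adds at most $2\sqrt D\,x_1^2<\frac43Dx_1$, and the solution is again captured.

If $P$ stays positive up to $s=0$, then at that time $P<1$ and $0<y<\sqrt{D+\Gamma}$. For $D\ge\max(1,\Gamma/2)$ this gives $\mathcal H(0)<1/2$, so all such $D$ lead to capture.

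\emph{The threshold is unique.} Suppose the solution tends to the saddle. Then $P>0$ everywhere, and Lemma~1 with $\rho=g=1$ gives $\zeta=\partial_Dy>0$ on the whole line.

Near the saddle, write its stable manifold as $P=\sigma(y)$, and put $F=P-\sigma(y)$. Invariance of the manifold gives
\begin{equation}
\dot F=[\sigma'(y)-\Gamma]F .
\label{F}
\end{equation}
Nearby solutions explode if $F>0$ and are captured if $F<0$. By Eq.~(\ref{F}), the variation $\varphi=\partial_DF=-\dot\zeta-\sigma'\zeta-\partial_D\sigma$ has a constant sign. Since $\dot P=-\sigma'P$,
\begin{equation}
\frac{d}{ds}\,\frac\zeta P=-\frac{\varphi+\partial_D\sigma}{P}.
\label{trans}
\end{equation}
At the saddle, $\partial_D\sigma=\sigma'/2\sqrt D>0$. If $\varphi\ge0$, then $\zeta$ would eventually become negative. Hence $\varphi<0$.

Every threshold is therefore isolated, with explosion for slightly smaller $D$ and capture for slightly larger $D$. Both outcomes are open conditions, so there is at most one threshold.

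\emph{The critical damping is unique.} Consider the region
\[
\mathcal R=\Big\{0<y<\frac{3\Gamma^2}8,\ \ 0<P<\Gamma y-\frac{2y^2}{3\Gamma}\Big\}.
\]
On its upper edge, for any $D\ge0$, the derivative of $P-\Gamma y+2y^2/3\Gamma$ is at most $y^2(8y/9\Gamma^2-1/3)<0$. A solution in $\mathcal R$ thus stays there while $P>0$. If $D>0$, it is captured, since both other outcomes require reaching $y=0$ with $P>0$ throughout.

Now let $D=0$. Then $\dot P+\Gamma P=y^2-x^2$, with $y>x$ for $s\le0$, so $P$ never vanishes. The solution either reaches $y=0$ and explodes, or enters $\mathcal R$, or does neither. The first two alternatives are open conditions on $(\Gamma,D)$. We call the third \emph{critical}.

A critical solution tends to the origin outside $\mathcal R$, and hence exponentially. It lies on the strong stable manifold, $\sigma(y)=\Gamma y-y^2/2\Gamma+O(y^3)$.

We claim that $k=P/y$ is strictly increasing along a critical solution. With $\nu=x/y$,
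\[
\dot k=(P^2-yr)/y^2=k^2-\Gamma k+y(1-\nu^2),
\]
which is positive near $-\infty$. At a first zero of $\dot k$, we would have
\[
0\ge\ddot k=2\nu-P(1+\nu^2).
\]
If this zero lies at $s<0$, then $P^2=yr$ and Eq.~(\ref{yr}) give $P^2<2/3$. The function $2\nu/(1+\nu^2)$ increases on $[0,1]$ and equals $\sqrt3/2$ at $\nu^2=1/3$, so $\nu^2<1/3$. If the zero lies at $s\ge0$, then $\nu=0$.

In both cases $k(\Gamma-k)>2y/3$. This implies $y<3\Gamma^2/8$ and $\Gamma-k>2y/3\Gamma$, so the solution is in $\mathcal R$. This contradiction proves the claim.

Now apply Lemma~1 to $\zeta=\partial_\Gamma y$ with $\rho=1/P$. We have $\dot\rho/\rho=r/P<\Gamma$, while $\rho\Omega=2/k$ decreases and $\rho g=1$. Hence $\zeta>0$. Equation (\ref{trans}) holds with $\partial_\Gamma$ in place of $\partial_D$, and $\partial_\Gamma\sigma/P\to1/\Gamma$. As before, $\partial_\Gamma F<0$.

Near the origin, $\mathcal R$ lies below the manifold. Solutions with $F>0$ therefore explode, and those with $F<0$ enter $\mathcal R$. So there is at most one critical $\Gamma$, with explosion below it and entry into $\mathcal R$ above it.

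\emph{Bounds.} The equation for $z$ without its quadratic term is solved by
\[
z_0=\frac\kappa2\int_0^\infty e^{sp-p^3/6-\Gamma p^2/4}\,dp .
\]
Apply Lemma~1 with $\Omega=2x$ and $\rho=1$, first to $z_0-z$, whose source is $z^2$, and then to its derivative, whose source is $2zw+2(z_0-z)$. This gives $z<z_0$ and $w<\dot z_0$ for $s\le0$.

For $\Gamma=1$, the Cauchy-Schwarz inequality gives
\[
4w(0)^2<\int_0^\infty\! pe^{-p^3/3}dp\int_0^\infty\! pe^{-p^2/2}dp<0.94 .
\]
So $P(0)>1/2$, and $G=P-y+y^2/2$ is positive at $s=0$. For $s>0$ we have $\dot G=y(y^2/2-G)$. If $y$ stayed positive, $G$ would stay positive, $y$ and $P$ would decay exponentially, and $G\ge G(0)\exp(-\int y\,ds)$ could not tend to zero. This is contradictory, so the solution explodes.

For $\Gamma=5/3$, the same inequality gives
\[
y(0)^2<\frac{25}{36}\int_0^\infty\! e^{-p^3/3}dp\int_0^\infty\! e^{-5p^2/6}dp<0.87 ,
\]
so $y(0)<1<3\Gamma^2/8$. If the solution were outside $\mathcal R$ at $s=0$, Eq.~(\ref{r}) would give $r\ge(\Gamma^2-5y/3)y>10y/9$ there.

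On the other hand, the integrand in Eq.~(\ref{wid}) is at least $2\sqrt{2\Gamma}\,w\dot w$. At $s=0$, where $z=y$, this yields
\[
r^2/2\le2yw-\sqrt{2\Gamma}\,w^2\le y^2/\sqrt{2\Gamma},
\]
or $r<1.05\,y$. The solution is therefore in $\mathcal R$.

Thus a unique critical value $\Gamma_c$ exists, and it lies in $(1,5/3)$. For $\Gamma<\Gamma_c$, small $D$ lead to explosion and $D\ge1$ to capture, so the threshold exists and is below 1. For $\Gamma>\Gamma_c$, small $D>0$ lead to capture, which excludes a threshold. This completes the proof.

\section{Proof of Theorem 3}

\emph{Passing the saddle.} The logarithm of a Gaussian variable is known to govern exit times near a saddle.\cite{DAY,BAKHTIN} We give the argument for Eq.~(\ref{univ}), where the noise acts only on $P$ and is present during the ramp.

Let $(\bar y,\bar P)$ be the noiseless solution at $D_*$. Let $\psi$ solve $\ddot\psi-\Gamma\dot\psi+2\bar y\psi=0$, with $\psi=e^{\Gamma s}\bar P$ for $s\ge0$. It decays exponentially in both directions. If $Lf=g$ and $f$ grows at most polynomially at $-\infty$, integration by parts gives, for large $s$,
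\begin{equation}
\psi\,(\dot f+\sigma'f)=\int_{-\infty}^s\psi g\,ds .
\label{adj}
\end{equation}
Taking $f=\partial_Dy$ and $s\to\infty$ shows that the constant $\psi\varphi$ equals $-\int\psi\,ds$, where the integral is over the whole line. Hence $\int\psi\,ds>0$, and we can define
\begin{equation}
\varsigma=\Big(2\Gamma\int\psi^2ds\Big)^{1/2}\Big/\int\psi\,ds .
\label{width}
\end{equation}

Since $y$ has no noise term, the following equations are exact for $s>0$:
\[
dF=(\sigma'-\Gamma)F\,ds+\sqrt{2\Gamma\Theta}\,dW,\qquad \dot y=-\sigma-F .
\]
At the saddle, $\sigma'-\Gamma=\lambda$. Choose a small interval around it on which $\sigma'-\Gamma\ge\lambda/2$, and a time $s_2$ by which $\bar y$ is well inside that interval. Let $\vartheta$ be the first time after $s_2$ at which $|F|$ reaches a small value $\eta$. Up to $\vartheta$,
\begin{equation}
|y-\bar y|\le O(\sqrt\Theta)+\int_{s_2}^se^{-\lambda(s-s')/2}|F(s')|\,ds',
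\label{dy}
\end{equation}
so $y$ stays in the interval. Here and below, estimates hold in probability.

Put $\Lambda(s)=\int_{s_2}^s[\sigma'(y)-\Gamma]\,ds$. Then
\[
\frac{\psi(s_2)e^{-\Lambda}F}{\sqrt\Theta}=\frac{\psi(s_2)F(s_2)}{\sqrt\Theta}+\sqrt{2\Gamma}\int_{s_2}^s\psi(s_2)e^{-\Lambda}dW .
\]
By smooth dependence on $D$ and $\sqrt\Theta$, and by Eq.~(\ref{adj}), the first term tends to
\[
\varsigma\chi\int\psi\,ds+\sqrt{2\Gamma}\int_{-\infty}^{s_2}\psi\,dW .
\]
The integrand in the second term tends to $\psi(s)$ and is at most $Ce^{-\lambda s/2}$, uniformly in $\Theta$. For large $s\le\vartheta$, the right side is thus uniformly close to $(\chi+\mathcal N)\,\varsigma\int\psi\,ds$, where $\mathcal N$ is a standard normal variable.

This limit is almost surely nonzero, so $|F|$ grows exponentially after a bounded time. It follows that $\vartheta=O(\ln(1/\Theta))$ and $\int_{s_2}^\vartheta|F|\,ds\le C\eta+o(1)$. By Eq.~(\ref{dy}), $\Lambda(\vartheta)=\lambda\vartheta+{\rm const}+O(\eta)+o(1)$. Therefore $F(\vartheta)$ has the sign of $\chi+\mathcal N$, and
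\[
\lambda\vartheta=\ln\frac{\eta}{\sqrt\Theta\,|\chi+\mathcal N|}+{\rm const}+O(\eta)+o(1).
\]

At time $\vartheta$ the state is within $O(\eta)$ of the saddle. For fixed $\eta$, it then follows the noiseless flow on bounded time intervals. If $F>0$, that flow explodes after a time $\lambda^{-1}\ln(1/\eta)+{\rm const}+o(1)$ as $\eta\to0$. This follows from Hartman's theorem that a smooth planar saddle is $C^1$ conjugate to its linearization.\cite{HARTMAN} Letting $\Theta\to0$ and then $\eta\to0$, we find on the event $\chi+\mathcal N>0$ that
\[
\tau_\infty-\frac{\ln(1/\Theta)}{2\lambda}\to s_0-\frac{\ln(\chi+\mathcal N)}{\lambda}.
\]
All but a bounded part of this time is spent near the saddle. If $F<0$, the state lies in a compact subset of the basin of the minimum. Parts (i)--(iii) now follow from the next lemma. So do the statements for fixed $D$, by Theorem~2 and continuity in $\sqrt\Theta$.

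\begin{lemma}
Let $\Theta\to0$ and $D\to D_0>0$, and start Eq.~(\ref{univ}) at a time $s\ge0$ in a compact subset of the basin of the minimum. Then the time to explosion, divided by a suitable $\beta$, tends to a unit exponential variable, and $\Theta\ln\beta\to\Delta=\frac43D_0^{3/2}$. The fraction of that time spent near the minimum tends to one.
\end{lemma}

This is Kramers' problem,\cite{KRAMERS} for which sharp mean transition times in double wells are known.\cite{LRS} We include a proof by the standard pathwise method.\cite{OV} Let $\mathcal V=DU-U^3/3$, and measure $\mathcal H$ from the minimum. Let $\tau'$ be the exit time from the compact set $\mathcal K=\{\mathcal H\le3\Delta,\ U\le K\}$, with $K$ large. All statements below hold with probability tending to one.

(a) For $\theta<1$ and small $\eta$, let $g=\exp[\theta(\mathcal H+\eta P\mathcal V')/\Theta]$. On $\mathcal K$, the generator applied to $g$ is at most
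\[
(\theta g/\Theta)\,[\Gamma\Theta-c(P^2+\mathcal V'^2)].
\]
This is bounded by $C$ on each closed sublevel set of the well below the saddle, and by $Ce^{\Delta/\Theta}$ on $\mathcal K$. Take $\theta$ close to 1 and use optional stopping. A path starting in the well with $\mathcal H\le c_1<c_2<\Delta$ does not reach the level $c_2$ before the time $e^{c_1/\Theta}$. Nor is the level $3\Delta$ reached before $e^{3\Delta/2\Theta}$.

(b) A path produced by a force $f$ in place of the noise, over a bounded time, is followed with probability at least $\exp[-(\int f^2ds/4\Gamma+o(1))/\Theta]$.\cite{FW} From any point of $\mathcal K$, an arbitrarily small force leads in bounded time either close to the minimum or out of $\mathcal K$. By the Markov property, one of these happens in any given interval of length $e^{\eta/\Theta}$.

The time reverse of the orbit from the saddle to the minimum has $f=2\Gamma P$ and cost $\int\Gamma P^2ds=\Delta$. Points near either equilibrium can be joined at small cost, since every smooth $U(s)$ is produced by some force. Hence $\tau'\le e^{(\Delta+\eta)/\Theta}$ for every $\eta>0$. By (a), the exit occurs at $U=K$, and explosion follows within a bounded time.

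(c) Let $B$ be a small neighborhood of the minimum. By (a) and (b), a surviving path is in $B$ at any given time, once the initial relaxation is over. Two paths started in $B$ with the same noise stay near the minimum by (a), so they approach each other exponentially. After a time $1/\Theta$ they are $e^{-c/\Theta}$ apart. An extra force of that size merges them in unit time, and by Girsanov's theorem it changes the law by $o(1)$ in total variation.

It follows that the survival probability $p(s)=\Pr[\tau'>s]$ is asymptotically independent of the starting point, has vanishing jumps, and satisfies $p(s+s')=p(s)p(s')+o(1)$ uniformly. Choose $\beta$ so that $p(\beta)\to1/e$. Then $p(\beta s)\to e^{-s}$ for rational $s$, and by monotonicity for all $s>0$. Steps (a) and (b) give $\Theta\ln\beta\to\Delta$. Integrating the first statement of (c) over time gives the claim on the time spent near the minimum. This proves the lemma and the theorem.

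\begin{thebibliography}{99}

\bibitem{TBR} S.~H. Thompson, G. Brown, and P.~A. Rikvold, J. Appl. Phys. {\bf 97}, 10E520 (2005); arXiv:cond-mat/0409277.

\bibitem{TBRN} S.~H. Thompson, G. Brown, P.~A. Rikvold, and M.~A. Novotny, J. Phys.: Condens. Matter {\bf 22}, 236001 (2010); arXiv:0705.4454.

\bibitem{TBKRN} S.~H. Thompson, G. Brown, A. Kuhnle, P.~A. Rikvold, and M.~A. Novotny, Phys. Rev. B {\bf 79}, 024429 (2009); arXiv:0811.1028.

\bibitem{HE} L. He and W.~D. Doyle, J. Appl. Phys. {\bf 79}, 6489 (1996).

\bibitem{PORTER} D.~G. Porter, IEEE Trans. Magn. {\bf 34}, 1663 (1998).

\bibitem{BERTOTTI} G. Bertotti, C. Serpico, and I.~D. Mayergoyz, Phys. Rev. Lett. {\bf 110}, 147205 (2013).

\bibitem{BGJ} Z. Brze\'zniak, B. Goldys, and T. Jegaraj, Arch. Ration. Mech. Anal. {\bf 226}, 497 (2017).

\bibitem{BGL} Z. Brze\'zniak, F. Gu, and L. Li, arXiv:2610.34823.

\bibitem{VICTORA} R.~H. Victora, Phys. Rev. Lett. {\bf 63}, 457 (1989).

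\bibitem{DYKMAN} M.~I. Dykman, I.~B. Schwartz, and M. Shapiro, Phys. Rev. E {\bf 72}, 021102 (2005).

\bibitem{HABERMAN} R. Haberman, SIAM J. Appl. Math. {\bf 37}, 69 (1979).

\bibitem{LIU} M. Liu, M. Gomez, and D. Vella, J. Mech. Phys. Solids {\bf 151}, 104386 (2021).

\bibitem{RITCHIE} P. Ritchie and J. Sieber, Phys. Rev. E {\bf 95}, 052209 (2017).

\bibitem{BROWN} W.~F. Brown, Phys. Rev. {\bf 130}, 1677 (1963).

\bibitem{DORING} W. D\"oring, Z. Naturforsch. {\bf 3a}, 373 (1948).

\bibitem{SW} E.~C. Stoner and E.~P. Wohlfarth, Philos. Trans. R. Soc. London A {\bf 240}, 599 (1948).

\bibitem{VILLANI} C. Villani, {\it Hypocoercivity}, Mem. Amer. Math. Soc. {\bf 202}, no.~950 (2009).

\bibitem{SZEGO} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (AMS, Providence, 1975), Sec.~7.31.

\bibitem{DAY} M.~V. Day, Stochastic Process. Appl. {\bf 60}, 287 (1995).

\bibitem{BAKHTIN} Y. Bakhtin, Stochastic Process. Appl. {\bf 118}, 839 (2008).

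\bibitem{HARTMAN} P. Hartman, Bol. Soc. Mat. Mexicana {\bf 5}, 220 (1960).

\bibitem{KRAMERS} H.~A. Kramers, Physica {\bf 7}, 284 (1940).

\bibitem{LRS} S. Lee, M. Ramil, and I. Seo, arXiv:2503.12610.

\bibitem{OV} E. Olivieri and M.~E. Vares, {\it Large Deviations and Metastability} (Cambridge University Press, Cambridge, 2005).

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, {\it Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, Berlin, 2012).

\end{thebibliography}

\end{document}
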